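# Fragmented ETH for Individual Spins: A Proof for the Long-Range Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a weak form of eigenstate thermalization for individual spins in the open transverse-field Ising chain with power-law exponent $0<\alpha<1/2$. Near the fully connected limit the spectrum consists of bands, and numerics for up to $L=16$ spins have suggested that thermalization occurs band by band (fragmented ETH). We establish this in every band whose total spin is $o(L/\ln^2L)$ and whose leakage tends to zero: almost every eigenstate is thermal on almost every set of a fixed number of sites. Without any assumption on leakage, the same holds for the full spectrum and for narrow energy windows of nearly maximal entropy. The proof uses no randomness, translation invariance or hypothesis of chaos. The bounds are logarithmic in $L$ and uniform as $\alpha\to0^+$, although they fail at $\alpha=0$. They also bound the relaxation time, and show that band-resolved and canonical ensembles agree on almost all few-spin subsystems.

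## I. Introduction

Why does a small part of an isolated quantum system look thermal? The eigenstate thermalization hypothesis (ETH) answers that it is already thermal in each energy eigenstate [1,2]. The weak ETH asks this only of most eigenstates. It can be proved for spatial averages, whose ensemble fluctuations are small, and translation invariance then transfers it to local observables [3–5]. Without that symmetry the argument says nothing about individual spins. For free spins in a field, most product eigenstates have thermal spatial averages while every spin is frozen.

Strong long-range interactions make the question delicate. Close to the fully connected limit the spectrum splits into bands, and numerical studies cast doubt on ETH [6,7]. Pal and Santos proposed that ETH holds inside each band [8]. Sriram, Pal and Santos developed this fragmented ETH (fETH) and argued that it applies whenever leakage between bands is small [9]. Their evidence compares three spatially summed observables at $L=12$ and $16$, for $\alpha=10^{-4}$. Later work gave lower bounds on prethermal lifetimes [10], and reported exponentially many atypical eigenstates at nonzero energy density in a related model [11]. We know of no previous proof of fETH for the power-law chain.

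Here we prove the weak form of fETH for the Hamiltonian of Ref. [9], and for observables that are not spatially averaged. The theorem covers arbitrarily small $\alpha>0$. It also covers fixed $\alpha<1/2$, where the bands need not stay separate. It shows in addition that single spins relax within a time $L^{1-\alpha}/(\alpha J)$.

The proof exploits the slow decay of the couplings, which lets every length scale contribute to the relaxation of a spin. It borrows three familiar ideas: the link between autocorrelations and conserved weight [12], the use of commutators to exclude stationary states [13], and the insensitivity of a singlet to a common field [14]. The exponent $1/2$ is also the known threshold for relaxation times in long-range chains [15].

Section II defines the model and the quantity that we bound. Section III identifies the sets of eigenstates to which the result applies. Section IV states the theorem and its consequences, Sec. V compares ensembles, and Sec. VI concludes. The theorem is proved in Appendices A–D.

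## II. Energy Bands and Spin Memory

We study the open chain

$$
H=\sum_{j<k}J_{jk}\sigma_j^x\sigma_k^x+h\sum_{j=1}^L\sigma_j^z,\qquad J_{jk}=\frac{J}{L^{1-\alpha}|j-k|^\alpha},\tag{1}
$$

with $J>0$ and $h\neq0$. Negative $J$ is covered by $H\to-H$. We fix $\alpha_0<1/2$ and allow any $\alpha\in(0,\alpha_0]$, which may depend on $L$. Constants $C$ depend only on $\alpha_0$ and $J/|h|$. The difference between couplings at neighboring distances is set by

$$
\kappa=\alpha JL^{\alpha-1}.
$$

At $\alpha=0$ the total spin $s$ is conserved. Its eigenspace is $\mathbb C^{2s+1}\otimes\mathbb C^{g}$, with

$$
g=\frac{2s+1}{L/2+s+1}\binom{L}{L/2-s}.\tag{2}
$$

The Hamiltonian acts on the first factor and site permutations act on the second. Each eigenvector in the first factor defines a $g$-fold degenerate *parent band*, whose projector $P^{(0)}$ commutes with all permutations.

### A. Eigenstate fluctuations

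A *shell* $\mathcal S$ is a set of $\mathcal N$ states from an orthonormal eigenbasis $H|n\rangle=E_n|n\rangle$. Let $P$ be its projector and $\varrho=P/\mathcal N$ its microcanonical state. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the trace norm, and

$$
\langle A,B\rangle=\mathcal N^{-1}\operatorname{Tr}(A^\dagger B),\qquad \|A\|_2^2=\langle A,A\rangle .
$$

We define the *memory* of an observable by

$$
\mathcal M(O)=\frac1{\mathcal N}\sum_{n,n'\in\mathcal S}\frac{|O_{nn'}|^2}{1+(E_n-E_{n'})^2/\kappa^2}.\tag{3}
$$

This is the autocorrelation of $POP$ averaged over times of order $1/\kappa$. Its square root is a seminorm. With $O^{\rm mic}=\operatorname{Tr}\varrho O$, we have

$$
\frac1{\mathcal N}\sum_{n\in\mathcal S}|O_{nn}-O^{\rm mic}|^2+|O^{\rm mic}|^2\le\mathcal M(O)\le\operatorname{Tr}\varrho O^2.\tag{4}
$$

Small memory therefore implies small eigenstate-to-eigenstate fluctuations, even when levels are degenerate.

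### B. The fully connected limit

In a parent band all energies coincide, so all denominators in Eq. (3) equal one. For $s>0$, the projection theorem replaces $\sigma_i^z$ by $S_z\,\boldsymbol\sigma_i\cdot\mathbf S/[s(s+1)]$, where $\mathbf S$ is the total spin. The scalar $\boldsymbol\sigma_i\cdot\mathbf S$ has eigenvalues $s+1$ and $-s$, and its band average is $2s(s+1)/L$. Hence

$$
\mathcal M(\sigma_i^z)\big|_{\alpha=0}=\Big(1+\frac2L\Big)\frac{\langle S_z\rangle^2}{s(s+1)}.\tag{5}
$$

For the two outer $s=2$ bands studied in Ref. [9], this tends to $2/3$. Any loss of single-spin memory must therefore come from the dynamics inside the band.

## III. Conditions for the Band-Resolved Description

The theorem depends on the shell through two numbers,

$$
\zeta=\ln2-\frac{\ln\mathcal N}{L},\qquad \vartheta=\max_i\|(1-P)U_{i,i+1}P\|_2^2,
$$

where $U_{jk}$ exchanges spins $j$ and $k$. The first is the entropy deficit per site. The second is the probability that exchanging two neighbors takes a state out of the shell.

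For an exchange $U$ we have $\|[U,P]\|_2^2=2\|(1-P)UP\|_2^2$. Since $U_{jk}$ is a product of fewer than $2|j-k|$ neighbor exchanges,

$$
\|[U_{jk},P]\|_2\le3|j-k|\sqrt\vartheta.\tag{6}
$$

Both $\zeta$ and $\vartheta$ can be bounded in the following cases.

**(i) The full spectrum.** Here $\zeta=\vartheta=0$.

**(ii) A band with small leakage.** Let $\mathcal S$ consist of the $g$ eigenstates assigned to a parent band. The leakage of Ref. [9], averaged over that band, is $\delta\rho=1-\operatorname{Tr}(PP^{(0)})/g$. Then

$$
\vartheta\le4\,\delta\rho,\qquad \zeta\le\frac{4s^2}{L^2}+\frac{2\ln(L+1)}{L}.\tag{7}
$$

The first bound follows from $[U,P]=[U,P-P^{(0)}]$ and $\|P-P^{(0)}\|_2^2=2\delta\rho$. The second follows from Eq. (2) and the entropy estimate $\binom{L}{L/2-s}\ge2^Le^{-4s^2/L}/(L+1)$.

For the next two cases, suppose that all but a fraction $\theta$ of the levels in $\mathcal S$ are at least $\Gamma$ away from every level outside it. Appendix A gives $\|[H,U_{i,i+1}]\|\le C\kappa\ln L$. Since $[H,U]_{n'n}=(E_{n'}-E_n)U_{n'n}$,

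$$
\vartheta\le\theta+C(\kappa\ln L/\Gamma)^2.\tag{8}
$$

**(iii) An isolated band.** Let the parent band be at distance $\Delta>0$ from all other parent bands, and let $\alpha\le\Delta/(8JL)$. Switching on $\alpha$ changes $H$ in norm by at most

$$
J\sum_{r=1}^L\big[(L/r)^\alpha-1\big]\le2\alpha JL\le\Delta/4.
$$

By Weyl's inequality, Eq. (8) applies with $\theta=0$ and $\Gamma=4\alpha JL$. Thus $\vartheta\le C/L$, and $\zeta$ obeys Eq. (7).

**(iv) An energy window, for any $\alpha\in(0,\alpha_0]$.** Every interval containing at least $2^L\exp(-L^{1/8})$ levels can be widened by at most $\alpha JL^{-1/8}$ on each side so that

$$
\vartheta\le CL^{-1/8},\qquad\zeta\le L^{-7/8}.
$$

To see this, widen it in $\lfloor L^{1/4}\rfloor$ steps of size $\Gamma=\kappa L^{1/8}$. The total increase of $\ln\mathcal N$ is at most $L^{1/8}$, so some step increases it by at most $2L^{-1/8}$. After that step, Eq. (8) holds with $\theta\le2L^{-1/8}$. The widening is negligible compared with the root-mean-square size of $H-H|_{\alpha=0}$, which is of order $\alpha J$.

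## IV. Fragmented Eigenstate Thermalization of Individual Spins

**Theorem.** Let $O$ be Hermitian, with $\|O\|\le1$, and act on a set $\Lambda$ of $q\ge0$ sites. Suppose that

$$
\vartheta+\zeta\ln^4L+\frac{q+1}{L}\le\varepsilon\le e^{-3}.\tag{9}
$$

Then, for every $\alpha\in(0,\alpha_0]$ and $a=x,y,z$,

$$
\frac1L\sum_{i\notin\Lambda}\mathcal M(\sigma_i^aO)\le C\,\Phi(\varepsilon),\qquad \Phi(\varepsilon)=\left[\frac{\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}\right]^{1/4}.\tag{10}
$$

The choice $O=1$ gives single spins. Matrix elements are squared before the sum over sites, so no cancellation between sites is involved.

For fixed $q$, the bound tends to zero in every band with $\delta\rho\to0$ and $s=o(L/\ln^2L)$. It is $O[(\ln\ln L/\ln L)^{1/4}]$ in cases (i) and (iv), and in case (iii) with $s\le L^{3/4}$. This range of $s$ includes the bands tested in Ref. [9]. It contains all but a fraction $L^{-1/2}$ of the Hilbert space, because $\mathbf S^2$ has mean $3L/4$. For an isolated outer $s=2$ band, an arbitrarily small $\alpha$ thus lowers the mean memory from about $2/3$ to $o(1)$.

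Informally, the mechanism is the following. Two spins at distance $\ell$ feel fields that differ by about $\omega(\ell)=\kappa\ell^{1/2-\alpha}$. This difference is produced mostly by spins at distances of order $\ell$, and is nearly independent of what happens on larger scales. Any memory that has survived until times of order $1/\omega(\ell)$ must therefore be partly lost then. There are about $\ln L$ distinct scales, and the total loss cannot exceed one, so little memory can remain.

### A. Eigenstate expectation values

Let $\rho_\Lambda^{(n)}$ be the reduced state of $|n\rangle$ on $\Lambda$, and let $\mathbb E_\Lambda$ average over all sets of $q\ge1$ sites. Under condition (9),

$$
\mathbb E_\Lambda\,\frac1{\mathcal N}\sum_{n\in\mathcal S}\big\|\rho^{(n)}_\Lambda-2^{-q}\mathbb 1\big\|_1^2\le C\,4^q\,\Phi(\varepsilon).\tag{11}
$$

Indeed, by Cauchy–Schwarz the squared trace norm is at most $\sum_p|p_{nn}|^2$, summed over the nonidentity Pauli strings $p$ on $\Lambda$. Draw the $q$ sites in order. For each string, choose one nonidentity factor, condition on the other sites, and apply Eq. (10).

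By Markov's inequality, almost every eigenstate is then close to the infinite-temperature state on almost every $q$-site set. Section V shows that this is the microcanonical prediction.

A subset containing a fraction $f$ of the shell inherits these bounds with a factor $1/f$. This covers symmetry sectors and microcanonical windows inside a band. The rule $L\to L+4$ of Ref. [9] keeps a band in the same spin-inversion sector, but our bounds hold along all system sizes.

Spatial averages are simpler. If $O=L^{-1}\sum_ic_ip_i$, with $-1\le c_i\le1$ and $p_i$ the translates of a one- or two-site Pauli string, then Eqs. (4) and (B2) give

$$
\mathcal M(O)\le L^{-1}+28\sqrt\zeta .
$$

This covers the three observables of Ref. [9], taken per site. Unlike the theorem, it holds at $\alpha=0$ as well.

### B. Relaxation after a quench

Let $\overline O_\psi(T)=T^{-1}\int_0^T\langle\psi(t)|O|\psi(t)\rangle\,dt$. This average multiplies a matrix element of frequency $\nu$ by a factor whose squared modulus is at most $5/(1+\nu^2T^2)$. For any orthonormal basis $\{\psi\}$ of the range of $P$, it follows that

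$$
\frac1{\mathcal N}\sum_\psi|\overline O_\psi(T)|^2\le5\,\mathcal M(O)\qquad\text{for all }T\ge\frac{L^{1-\alpha}}{\alpha J}.\tag{12}
$$

Taking $P=1$, for almost all initial product states in the $z$ basis, almost all spins have lost their time-averaged polarization by this time.

For a quench from $\alpha=0$, let $\{\psi\}$ be an orthonormal basis of a parent band and $\|O\|\le1$. Replacing $O$ by $POP$ changes $\overline O_\psi$ by at most $2\|(1-P)\psi\|$. Equation (12) then holds with right-hand side $10\mathcal M(O)+8\delta\rho$.

## V. Ensemble Equivalence for Few Spins

Reference [9] found that band-resolved and canonical temperatures differ. We ask whether few-spin measurements distinguish the two ensembles.

Let $\rho^{\rm can}$ be the canonical state with the same mean energy as $\varrho$, allowing either sign of temperature. It maximizes the entropy at that energy, so its entropy deficit is at most $\zeta L$. Applying Eq. (B1) to $\lfloor L/q\rfloor$ random disjoint sets of $q$ sites gives

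$$
\mathbb E_\Lambda\|\rho_\Lambda-2^{-q}\mathbb 1\|_1^2\le4q\zeta\qquad\text{for }\rho=\varrho\text{ and }\rho=\rho^{\rm can}.
$$

Equation (11) therefore remains true with $2^{-q}\mathbb 1$ replaced by either $\varrho_\Lambda$ or $\rho^{\rm can}_\Lambda$. For the shells treated here, typical eigenstates and both ensembles agree asymptotically on almost all few-spin subsystems, even when the ensembles assign different temperatures.

## VI. Conclusions

We have proved the weak form of fETH for individual spins, and for few-spin observables at typical positions, in the open long-range Ising chain. For bands with $s=o(L/\ln^2L)$, small interband leakage is sufficient, as Ref. [9] proposed. It is not necessary: a shell of nearly maximal entropy only has to be stable under the exchange of two neighboring spins.

The rate is logarithmic and gives no useful bound at sizes accessible to exact diagonalization. Exceptional eigenstates and exceptional sites are allowed, and nearest-neighbor correlations are controlled only after spatial averaging. The proof does not cover $\alpha\ge1/2$ or an extensive entropy deficit, so it does not conflict with the atypical states reported in Ref. [11].

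## Appendix A: Commutator estimates

We write $\tau=2^{-L}\operatorname{Tr}$ and $\|Z\|_\tau^2=\tau(Z^\dagger Z)$. Pauli strings are orthonormal for this norm. The formula for $J_{jk}$ is extended to all distinct integers.

**Lemma 1.** If $|j-k|\le d\le L$, then

$$
\sum_m(J_{jm}-J_{km})^2\le C\kappa^2d^{1-2\alpha},\qquad \sum_m|J_{jm}-J_{km}|\le C\kappa d\ln L,
$$

where the sums run over $m\ne j,k$ with $|m-j|\le2L$.

**Proof.** The coupling at distance $x$ has derivative $-\kappa x^{-1-\alpha}$. If $|m-j|\le2d$, both distances lie in $[1,3d]$. The difference is then at most $\kappa x^{-\alpha}\ln(3d/x)$, where $x$ is the smaller distance. Each $x$ occurs at most four times, and

$$
\int_0^{3d}x^{-2\alpha}\ln^2\frac{3d}{x}\,dx=\frac{2(3d)^{1-2\alpha}}{(1-2\alpha)^3},\qquad\int_0^{3d}\ln\frac{3d}x\,dx=3d.
$$

If $x=|m-j|>2d$, the difference is at most $\kappa d(x/2)^{-1-\alpha}$. Summation gives both claims. ∎

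For a pair of sites $(i,j)$, let $|0\rangle$ be the singlet and $|a\rangle=\sigma_i^a|0\rangle$, $a=x,y,z$, the triplets. Put $e_{\mu\nu}=|\mu\rangle\langle\nu|$ and $\Pi=e_{00}=(1-U_{ij})/2$. Then

$$
\Sigma^a=\frac{\sigma_i^a+\sigma_j^a}2=\mathrm i\sum_{b,c}\epsilon_{abc}e_{cb},\qquad D^a=\frac{\sigma_i^a-\sigma_j^a}2=e_{a0}+e_{0a}.
$$

In particular, $\Pi\Sigma^a=0$. The terms of $H$ that act on the pair are

$$
2h\Sigma^z+J_{ij}\sigma_i^x\sigma_j^x+\phi_+\Sigma^x+\phi_- D^x,\qquad \phi_\pm=\sum_{m\ne i,j}(J_{im}\pm J_{jm})\sigma_m^x .
$$

Consequently,

$$
[H,\Pi]=\phi_-(e_{x0}-e_{0x}),\tag{A1}
$$

$$
[H,e_{xy}]=2\mathrm ih(e_{yy}-e_{xx})+Y,\tag{A2}
$$

where $Y=[J_{ij}\sigma_i^x\sigma_j^x+\phi_+\Sigma^x+\phi_-D^x,\,e_{xy}]$. Equation (A1) and Lemma 1 give the bound used in Eq. (8).

Now fix integers $\ell\ge1$ and $K\ge2$, and set

$$
\omega=\kappa\ell^{1/2-\alpha},\qquad w=6\ell(K+1).
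$$

Assume that $K^4\le L$ and that $[i,i+w]$ lies in the chain. Take $j=i+5\ell$ and the block $I=\{i+\ell+1,\dots,i+2\ell\}$. Define

$$
\eta^a=\ell^{-1/2}\sum_{k\in I}\sigma_k^a,\qquad X=\sum_a\eta^ae_{0a},\qquad G=[H,\Pi]X=\sum_a\phi_-\eta^ae_{xa}.
$$

Every $k\in I$ is within $2\ell$ of $i$ and at least $3\ell$ from $j$. Therefore

$$
\lambda:=\tau(\phi_-\eta^x)=\ell^{-1/2}\sum_{k\in I}(J_{ik}-J_{jk})\ge\kappa\ell^{3/2}(3\ell)^{-1-\alpha}\ge\omega/6.\tag{A3}
$$

The number $\lambda$ is independent of $i$, and $\lambda\le C\omega$ by Lemma 1.

For $r=0,\dots,K$, a subscript $r$ denotes the same construction started at $i_r=i+6\ell r$. For $r\ge1$, the involution $V_r=U_{ii_r}U_{jj_r}$ exchanges pair $r$ with pair $0$. Set

$$
W=\frac1K\sum_{r=1}^KV_rG_rV_r-\lambda e_{xx}.
$$

We need the following operators, with $1\le r\le K$:

$$
[H,\Pi_r],\quad \frac{[H,V_r]}{\sqrt K},\quad \omega X_r,\quad [H,X_r],\quad G_r,\quad V_rG_rV_r,\quad \sqrt K\,W,\quad \frac{K\omega}{J}Y.\tag{A4}
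$$

**Lemma 2.** Each operator $Z$ in (A4) satisfies $\|Z\|_\tau\le C\omega$. It has an expansion $Z=\sum_pz_p\,p_i$, where $p_i$ is the translate by $i$ of a Pauli string on at most five sites, and strings that leave the chain are omitted. The coefficients are independent of $i$, and $\sum_p|z_p|\le C\kappa w^2\ln L$.

**Proof.** The first two norm bounds follow from Eq. (A1), Lemma 1 and the Leibniz rule. Also $\|X\|_\tau^2=3/4$. Since $\sum_mJ_{im}^2\le CJ^2/L$, we have $\|Y\|_\tau\le CJL^{-1/2}\le CJ/K$.

For $[H,X]$, write $X=\ell^{-1/2}\sum_{k\in I}X^{(k)}$ with $X^{(k)}=\Pi\,\mathbf D\cdot\boldsymbol\sigma_k$. This operator is rotation invariant, so it commutes with $t^a=\sigma_i^a+\sigma_j^a+\sigma_k^a$. In its commutator with $H$ we may thus subtract from $H$ the operator

$$
ht^z+\tfrac12J_{ij}(t^x)^2+t^x\sum_{m\ne i,j,k}J_{im}\sigma_m^x .
$$

This leaves $[H,X^{(k)}]=R_k+\sum_{m\ne i,j,k}R_{km}$, where

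$$
\begin{aligned}
R_k&=\big[(J_{ik}-J_{ij})\sigma_i^x\sigma_k^x+(J_{jk}-J_{ij})\sigma_j^x\sigma_k^x,\;X^{(k)}\big],\\
R_{km}&=\sigma_m^x\big[(J_{jm}-J_{im})\sigma_j^x+(J_{km}-J_{im})\sigma_k^x,\;X^{(k)}\big].
\end{aligned}
$$

The distances among $i,j,k$ lie in $[\ell,5\ell]$. Hence $\|R_k\|\le C\kappa\ell^{-\alpha}$, and these terms contribute at most $C\omega$ to $\|[H,X]\|_\tau$.

Outside the pair, every Pauli string in $R_{km}$ has support exactly $\{k,m\}$. So $R_{km}$ is orthogonal to all other $R_{k'm'}$ except possibly $R_{mk}$. By Lemma 1,

$$
\frac1\ell\Big\|\sum_{k,m}R_{km}\Big\|_\tau^2\le\frac2\ell\sum_{k,m}\|R_{km}\|_\tau^2\le C\omega^2 .
$$

For $W$, put $\tilde\phi_r=V_r\phi_{-,r}V_r$. This only relabels two sites, neither of which lies in a block, and $\tilde\phi_r$ acts trivially on pair $0$. Then

$$
KW=\sum_ae_{xa}\sum_{r=1}^K(\tilde\phi_r\eta_r^a-\lambda\delta_{ax}).
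$$

Expand the inner sum in the products $\sigma_m^x\sigma_k^a$ with $k\in I_r$. The identity terms cancel by the definition of $\lambda$. The blocks are disjoint, so any other Pauli string comes from at most two ordered pairs $(k,m)$. By Lemma 1 the squared coefficients sum to at most $CK\omega^2$. Thus $\|W\|_\tau\le C\omega K^{-1/2}$. The same count for a single $r$ gives $\|G_r\|_\tau=\|V_rG_rV_r\|_\tau\le C\omega$.

Finally, the displayed formulas involve at most five sites per string, and their coefficients depend only on relative positions. By the second bound of Lemma 1, the absolute coefficients sum to at most $C\kappa w\ln L$ for $[H,\Pi_r]$ and $[H,V_r]$, and to at most $C\kappa\ell^{3/2}\ln L$ for $[H,X_r]$, $G_r$, $V_rG_rV_r$ and $W$. For $X_r$ and $Y$ the sums are at most $C\ell^{1/2}$ and $CJ$. Including the prefactors in (A4) gives the claim. ∎

## Appendix B: From the trace to the shell

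Let $\rho$ be a state with entropy at least $L\ln2-\zeta L$. For any family of disjoint sets $\Lambda'$, subadditivity of entropy and Pinsker's inequality give

$$
\sum_{\Lambda'}\big\|\rho_{\Lambda'}-2^{-|\Lambda'|}\mathbb 1\big\|_1^2\le2\zeta L.\tag{B1}
$$

Let $p$ be a nonidentity Pauli string on at most ten sites. Each translate overlaps at most 90 others, so the translates inside the chain split into 91 families with disjoint supports. Equation (B1) and Cauchy–Schwarz yield

$$
\frac1L\sum_i|\operatorname{Tr}\rho\,p_i|\le14\sqrt\zeta.\tag{B2}
$$

From now on, $O$, $\Lambda$ and $\varepsilon$ are as in the theorem. Call $i$ *regular* if $[i,i+w]$ lies in the chain, avoids $\Lambda$, and every $Z$ in (A4) satisfies

$$
\|ZP\|_2^2,\ \|Z^\dagger P\|_2^2\le\|Z\|_\tau^2+\omega^2 .
$$

At a regular site these norms are at most $C\omega$, by Lemma 2.

**Lemma 3.** At most $Cw^5\sqrt\varepsilon\,L$ sites are not regular.

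**Proof.** The geometric conditions exclude at most $(q+1)(w+1)\le2w\varepsilon L$ sites. At the other sites,

$$
\|ZP\|_2^2-\|Z\|_\tau^2=\sum_{p\ne p'}\bar z_pz_{p'}\operatorname{Tr}(\varrho\,p_ip'_i).
$$

By Eq. (B2) and Lemma 2, the absolute values of these differences sum over $i$ to at most

$$
CL\sqrt\zeta\,\kappa^2w^4\ln^2L\le CL\,\omega^2w^4\sqrt\varepsilon .
$$

The same holds for $Z^\dagger$. Apply Markov's inequality to each of the at most $Cw$ operators. ∎

## Appendix C: Loss of memory on one scale

Write $A(t)=e^{\mathrm iHt}Ae^{-\mathrm iHt}$ and

$$
F_T(A)=\int_{-\infty}^\infty\frac{dt}{2T}\,e^{-|t|/T}A(t).
$$

This map multiplies a matrix element of frequency $\nu$ by $(1+T^2\nu^2)^{-1}$. It does not increase the operator norm, and integration by parts gives $\|[H,F_T(A)]\|\le\|A\|/T$.

Fix a component $a$ and a regular site $i$, and define

$$
A_r=P\Sigma_r^aOP,\qquad Q_r=F_{1/(K\omega)}(A_r),\qquad Q_r'=F_{K/\omega}(A_r).
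$$

These operators are Hermitian, have norm at most one, and are supported on the range of $P$. Each of them, denoted $Q$, therefore satisfies $\|ZQ\|_2\le\|ZP\|_2$ for all $Z$. Cyclicity of the trace also gives

$$
|\langle Q,[H,Z]Q\rangle|=\frac{|\operatorname{Tr}(Z[H,Q^2])|}{\mathcal N}\le2\,\|[H,Q]\|\,\|ZP\|_2.\tag{C1}
$$

The change between the two averaging times is measured by

$$
d_r=\|Q_r-Q_r'\|_2,\qquad\bar d=\frac1K\sum_{r=1}^Kd_r .
$$

**Lemma 4.** If $i$ is regular and $w\sqrt\vartheta\le K^{-1/2}$, then

$$
\mathcal M(\Sigma^aO)\le C\big(\bar d+K^{-1/2}\big)^{1/2}.
$$

**Proof.** *Step 1: exchanges are almost conserved up to the shorter time.* Since $P$ commutes with $H$, every operator $U$ satisfies

$$
\|(U-U(t))P\|_2\le|t|\,\|[H,U]P\|_2 .
$$

We combine this with the identities

$$
\begin{aligned}
\Pi_rA_r(t)&=(\Pi_rA_r)(t)+(\Pi_r-\Pi_r(t))A_r(t),\\
V_rA_r(t)-A_0(t)V_r&=(V_rA_r-A_0V_r)(t)+(V_r-V_r(t))A_r(t)-A_0(t)(V_r-V_r(t)).
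\end{aligned}
$$

Because $\Pi_r\Sigma_r^a=0$ and $V_r\Sigma^a_rO=\Sigma_0^aOV_r$,

$$
\begin{aligned}
\Pi_rA_r&=[\Pi_r,P]\Sigma_r^aOP,\\
V_rA_r-A_0V_r&=[V_r,P]\Sigma_r^aOP+P\Sigma_0^aO[V_r,P].
\end{aligned}
$$

By Eq. (6), both have $\|\cdot\|_2$ norm at most $Cw\sqrt\vartheta$. The mean of $|t|$ in $Q_r$ is $1/(K\omega)$. Regularity now gives

$$
\|\Pi_rQ_r\|_2\le CK^{-1/2},\qquad\|V_rQ_rV_r-Q_0\|_2\le CK^{-1/2}.\tag{C2}
$$

*Step 2: a commutator bound at the longer time.* By Eq. (C1),

$$
|\langle Q'_r,[H,X_r]Q'_r\rangle|\le C\omega/K .
$$

Replacing $Q_r'$ by $Q_r$ changes this expression by at most

$$
d_r\big(\|[H,X_r]P\|_2+\|[H,X_r]^\dagger P\|_2\big)\le C\omega d_r .
$$

From $X_r=\Pi_rX_r$ we obtain $[H,X_r]=G_r+\Pi_r[H,X_r]$. The second term contributes at most $\|\Pi_rQ_r\|_2\|[H,X_r]P\|_2\le C\omega K^{-1/2}$. Hence

$$
|\langle Q_r,G_rQ_r\rangle|\le C\omega\big(d_r+K^{-1/2}\big).\tag{C3}
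$$

*Step 3: averaging over the $K$ pairs.* Put $\tilde Q=V_rQ_rV_r$ and $\tilde G=V_rG_rV_r$. Then

$$
\langle Q_r,G_rQ_r\rangle-\langle Q_0,\tilde GQ_0\rangle=\langle\tilde Q-Q_0,\tilde G\tilde Q\rangle+\langle\tilde G^\dagger Q_0,\tilde Q-Q_0\rangle .
$$

By regularity, $\|\tilde G\tilde Q\|_2=\|G_rQ_r\|_2\le C\omega$ and $\|\tilde G^\dagger Q_0\|_2\le C\omega$. By Eq. (C2), the right-hand side is then at most $C\omega K^{-1/2}$ in modulus.

The average of $\tilde G$ over $r$ is $\lambda e_{xx}+W$, and $\|WP\|_2\le C\omega K^{-1/2}$. Averaging Eq. (C3) and using $\lambda\ge\omega/6$, we find

$$
\|e_{xx}Q_0\|_2^2\le C\big(\bar d+K^{-1/2}\big).\tag{C4}
$$

This step requires $\alpha>0$. The factor $\omega$ cancels, which makes the result uniform in $\alpha$.

*Step 4: the transverse field.* Equation (C1) gives $|\langle Q_0,[H,e_{xy}]Q_0\rangle|\le2K\omega$. Since $\omega\le JL^{-1/2}$ and $K^4\le L$, this is at most $2J/K$. Regularity gives $\|YP\|_2\le CJ/K$. Equation (A2) therefore implies

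$$
\|e_{yy}Q_0\|_2^2\le\|e_{xx}Q_0\|_2^2+\frac{CJ}{|h|K}.\tag{C5}
$$

*Step 5: the memory.* For each $a$ we can write $\Sigma^a=\pm\mathrm i(e_{bc}-e_{cb})$ with $b\in\{x,y\}$. The numbers $\operatorname{Tr}(Q_0e_{bc}O)$ and $\operatorname{Tr}(Q_0e_{cb}O)$ are complex conjugates. Using $K\omega\ge\kappa$ in Eq. (3), we obtain

$$
\mathcal M(\Sigma^aO)\le\langle Q_0,A_0\rangle\le2\,|\langle e_{bb}Q_0,e_{bc}OP\rangle|\le2\,\|e_{bb}Q_0\|_2 .
$$

Equations (C4) and (C5) complete the proof. ∎

## Appendix D: Proof of the theorem

Since $\mathcal M\le1$ for observables of norm at most one, we may assume that $\varepsilon$ is smaller than a fixed constant. Take

$$
K=\Big\lfloor\tfrac1{20}\ln\tfrac1\varepsilon\Big\rfloor,\qquad\ell\in\{1,2,4,\dots,2^K\}.
$$

For all these scales $w\le C\varepsilon^{-1/20}$. Condition (9) gives $L\ge1/\varepsilon$ and $\vartheta\le\varepsilon$. Hence $w<L$, $K^4\le L$ and $w\sqrt\vartheta\le K^{-1/2}$. By Lemma 3, the fraction of irregular sites at each scale is at most $C\varepsilon^{1/4}$.

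With $\omega=\kappa\ell^{1/2-\alpha}$, define

$$
u(\ell)^2=\frac1L\sum_{k\notin\Lambda}\big\|(F_{1/(K\omega)}-F_{K/\omega})(P\sigma_k^aOP)\big\|_2^2 .
$$

By the triangle inequality and Cauchy–Schwarz, the sum of $\bar d$ over regular sites is at most $Lu(\ell)$. Write $\Sigma^a_{i,\ell}=(\sigma_i^a+\sigma^a_{i+5\ell})/2$. Lemma 4 and concavity of the square root give

$$
\frac1L\sum_{i\ \rm regular}\mathcal M(\Sigma_{i,\ell}^aO)\le C\big(u(\ell)+K^{-1/2}\big)^{1/2}.\tag{D1}
$$

The map $F_{1/(K\omega)}-F_{K/\omega}$ annihilates matrix elements of frequency zero. At frequency $\nu\ne0$ it multiplies them by a number between $0$ and

$$
\min\{1,\;K^2\omega^2/\nu^2,\;K^2\nu^2/\omega^2\}.
$$

The values of $\omega$ form a geometric sequence with ratio at least $2^{1/2-\alpha_0}>1$. The squares of these multipliers therefore sum over scales to at most $C\ln K$, uniformly in $\nu$. Since $\|P\sigma_k^aOP\|_2\le1$,

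$$
\sum_\ell u(\ell)^2\le C\ln K .
$$

There are $K+1$ scales, so two consecutive ones satisfy

$$
u(\ell)^2+u(2\ell)^2\le C\,\frac{\ln K}{K}.
$$

At both of them, the right-hand side of Eq. (D1) is at most $C(\ln K/K)^{1/4}$.

A single spin is a combination of three pairs,

$$
\sigma_i^a=\Sigma^a_{i,\ell}+\Sigma^a_{i,2\ell}-\Sigma^a_{i+5\ell,\ell}.
$$

When all three pairs start at regular sites for their scales, $\mathcal M(\sigma_i^aO)$ is at most three times the sum of their memories. At the remaining sites we use $\mathcal M\le1$. Altogether,

$$
\frac1L\sum_{i\notin\Lambda}\mathcal M(\sigma_i^aO)\le C\Big(\frac{\ln K}{K}\Big)^{1/4}+C\varepsilon^{1/4}\le C\,\Phi(\varepsilon).\qquad∎
$$
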